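\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{corollary}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cs}{\ensuremath{C^*}}

\title[A Short Proof of the Converse Stone--von Neumann Theorem]{A Short Proof of the Converse to the Covariant\\ Stone--von Neumann Theorem for\\ Locally Compact Quantum Groups}
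\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall, Huang, Krajczok, and Tobolski proved that if every Heisenberg representation of a quantum dynamical system $(\GG,A,\alpha)$ is a multiple of the Schr\"odinger representation, and if $A$ admits a faithful state, then the spectrum of the iterated crossed product $\wh{\GG}^{\op}\ltimes(\GG\ltimes A)$ is a single point. We prove this in a few lines, by applying Schur's lemma to a slice of one intertwiner. The faithful state is not needed. Since the argument also applies to reducible representations, it combines with a theorem of Sakai to show that the multiplicity property holds exactly when the iterated crossed product is elementary. For regular $\GG$, this happens if and only if $A$ is elementary and $\alpha$ is maximal.
\end{abstract}

\maketitle

\section{Introduction}

The Stone--von Neumann Theorem says that the Weyl commutation relations have only one solution up to multiplicity \cite{vN}. Mackey extended it to locally compact abelian groups \cite{Mackey}, and Rieffel recast its proof in the algebraic terms that led to Morita equivalence \cite{Rieffel}. Huang and Ismert replaced Hilbert spaces by Hilbert modules, obtaining a covariant version for actions of abelian groups on elementary \cs-algebras \cite{HI}. Hall, Huang, and Quigg then treated actions and coactions of arbitrary locally compact groups \cite{HHQ}.

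Hall, Huang, Krajczok, and Tobolski brought these results into the setting of locally compact quantum groups \cite{HHKT}. They call a dynamical system $(\GG,A,\alpha)$ \emph{Stone--von Neumann unique} if all of its Heisenberg representations are multiples of the Schr\"odinger representation, and they show that maximal actions of regular quantum groups on elementary \cs-algebras have this property. Their main result goes in the opposite direction: if the system is Stone--von Neumann unique and $A$ admits a faithful state, then $\wh{\GG}^{\op}\ltimes(\GG\ltimes A)$ has one-point spectrum \cite[Theorem~4.6]{HHKT}. Their proof, the only one we know of, amplifies two irreducible representations to the Hilbert modules $H_1\otimes A$ and $H_2\otimes A$. It then matches multiplicities by cardinal arithmetic to obtain a unitary between infinite direct sums of these modules. The bulk of the work is to carry that unitary over to Hilbert spaces through the GNS construction of the faithful state, after which multiplicity theory completes the argument.

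In this article we keep the first step, the amplification, and dispense with the others. Schur's lemma asks only for a \emph{nonzero} intertwiner. The two modules admit one because they share a direct summand, and slicing it with a suitable functional on $A$ gives a nonzero intertwiner $H_1\to H_2$. Slicing away a coefficient algebra is a standard device (see, for example, the end of the proof of \cite[Theorem~2.1]{MRW}). Here it removes the infinite amplification, the GNS construction, and the multiplicity theory, along with the hypothesis on $A$.

Notation is fixed in \S\ref{prelim}. In \S\ref{hrep} we recall Heisenberg representations and, so as not to rely on \cite{HHKT}, verify that they are the representations of the iterated crossed product. In \S\ref{sec:main} we give a short direct proof of the covariant Stone--von Neumann Theorem, and then, independently of it, prove the main result, Theorem~\ref{converse}. We finish by characterizing Stone--von Neumann unique systems. That characterization uses a theorem of Sakai, which plays no part in the proof of the main result.

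\section{Preliminaries}\label{prelim}

Throughout, $A$ is a nonzero \cs-algebra. Homomorphisms preserve adjoints, and nondegenerate ones are extended to multiplier algebras without change of notation. We write $\otimes$ for the spatial or external tensor product, $\chi$ for the flip, and $[\,\cdot\,]$ for the closed linear span. A \cs-algebra is \emph{elementary} if it is isomorphic to $\bk(H)$ for some nonzero Hilbert space $H$.

\subsection{Hilbert Modules}

Our reference is \cite{Lance}; inner products are linear in the second variable. A \emph{representation} of a \cs-algebra $B$ on a Hilbert module $X$ is a nondegenerate homomorphism $B\to\mc{L}(X)$. An \emph{intertwiner} from a representation $\Theta_1$ to a representation $\Theta_2$ is an adjointable operator $T$ with $T\Theta_1(b)=\Theta_2(b)T$ for all $b\in B$. This identity then holds for all $b\in M(B)$. A \emph{multiple} of a representation is one that is unitarily equivalent to a direct sum of copies of it.

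For a Hilbert space $H$, the Hilbert $A$-module $H\otimes A$ has inner product $\la\eta\otimes b,\xi\otimes a\ra=\la\eta,\xi\ra\, b^*a$, and $\mc{L}(H\otimes A)=M(\bk(H)\otimes A)$. A representation $\theta$ of $B$ on $H$ gives a representation $\theta\otimes 1$ of $B$ on $H\otimes A$.

\subsection{Locally Compact Quantum Groups}

We use the standard theory \cite{KV,KVvn,Kus}, with the conventions of \cite{HHKT}. Let $\GG$ be a locally compact quantum group, with dual $\wh{\GG}$, opposite $\GG^{\op}$, and commutant $\GG^c$. Their reduced \cs-algebras act on $L^2(\GG)$, with $C_0(\GG^c)''=C_0(\GG)'$, and the dual of $\wh{\GG}^{\op}$ is $\GG^c$. The left regular representation $\ww\in M(C_0(\GG)\otimes C_0(\wh{\GG}))$ of $\GG$ and the right regular representation $\vv\in M(C_0(\GG^c)\otimes C_0(\wh{\GG}))$ of $\wh{\GG}$ satisfy
\[
\Delta(x)=\ww^*(1\otimes x)\ww,\qquad \wh{\Delta}(y)=\vv(y\otimes 1)\vv^*,\qquad (\id\otimes\wh{\Delta})(\ww)=\ww_{13}\ww_{12}.
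\]

Let $\hat{\lambda}\colon C_0^u(\wh{\GG})\to C_0(\wh{\GG})$ and $\lambda^c\colon C_0^u(\GG^c)\to C_0(\GG^c)$ be the reducing maps. Along these maps, $\ww$ and $\vv$ lift to the universal representations
\[
\WW=\WW^{\GG}\in M(C_0(\GG)\otimes C_0^u(\wh{\GG})),\qquad \VV\in M(C_0^u(\GG^c)\otimes C_0(\wh{\GG})).
\]
As $\omega$ runs through $\bb(L^2(\GG))_*$, the slices $(\omega\otimes\id)(\WW)$ are dense in $C_0^u(\wh{\GG})$ and the slices $(\id\otimes\omega)(\VV)$ are dense in $C_0^u(\GG^c)$. Moreover,
\begin{equation}\label{univ}
(\id\otimes\wh{\Delta}^u)(\WW)=\WW_{13}\WW_{12},\qquad \WW^{\wh{\GG}^{\op}}=\chi(\VV)^*.
\end{equation}

\subsection{Crossed Products}

A \emph{left dynamical system} $(\GG,A,\alpha)$ is given by a nondegenerate homomorphism $\alpha\colon A\to M(C_0(\GG)\otimes A)$ satisfying $(\id\otimes\alpha)\alpha=(\Delta\otimes\id)\alpha$ and the Podle\'s condition $[(C_0(\GG)\otimes 1)\alpha(A)]=C_0(\GG)\otimes A$. Representations $\mu$ of $C_0^u(\wh{\GG})$ and $\pi$ of $A$ on the same Hilbert module form a \emph{covariant pair} if
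\[
(\id\otimes\pi)\alpha(a)=(\id\otimes\mu)(\WW)^*(1\otimes\pi(a))(\id\otimes\mu)(\WW),\qquad a\in A.
\]
The \emph{full crossed product} $\GG\ltimes A$ carries a universal covariant pair $(j_\GG,j_A)$: composition with it is a bijection from the representations of $\GG\ltimes A$ on a Hilbert module onto the covariant pairs on that module (see \cite{Vaes}). The inverse is written $(\mu,\pi)\mapsto\mu\ltimes\pi$. Since $\GG\ltimes A=[j_A(A)j_\GG(C_0^u(\wh{\GG}))]$, this bijection preserves intertwiners.

The \emph{dual action} $\wh{\alpha}^{\op}$ of $\wh{\GG}^{\op}$ on $\GG\ltimes A$ is determined by
\begin{equation}\label{dual}
\chi\,\wh{\alpha}^{\op}(j_A(a))=j_A(a)\otimes 1,\qquad \chi\,\wh{\alpha}^{\op}(j_\GG(h))=(j_\GG\otimes\hat{\lambda})\wh{\Delta}^u(h).
\end{equation}
From now on we fix $(\GG,A,\alpha)$ and write
\[
D=\wh{\GG}^{\op}\ltimes(\GG\ltimes A).
\]

\section{Heisenberg Representations}\label{hrep}

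\begin{Def}[{\cite[Definition~3.1]{HHKT}}]
A \emph{Heisenberg representation} $(X,\rho^c,\wh{\rho},\pi)$ of $(\GG,A,\alpha)$ is a Hilbert $A$-module $X$ with representations $\rho^c$, $\wh{\rho}$, $\pi$ of $C_0^u(\GG^c)$, $C_0^u(\wh{\GG})$, $A$ on $X$ for which
\begin{enumerate}
\item[(R1)] $(\wh{\rho},\pi)$ is a covariant pair,
\item[(R2)] $\ww_{13}u_{12}v_{23}=v_{23}u_{12}$, where $u=(\id\otimes\wh{\rho})(\WW)$ and $v=(\rho^c\otimes\id)(\VV)$,
\item[(R3)] $\pi(A)$ commutes with $\rho^c(C_0^u(\GG^c))$.
\end{enumerate}
Intertwiners, direct sums, and multiples are taken for the three representations simultaneously.
\end{Def}

These relations are the defining relations of $D$ written out on generators. This was observed in \cite[Proposition~3.9]{HHKT}, and the proof below is a condensed form of the computation given there.

\begin{Prop}\label{dictionary}
The map $(\rho^c,\wh{\rho},\pi)\mapsto\rho^c\ltimes(\wh{\rho}\ltimes\pi)$ is a bijection from the Heisenberg representations on a Hilbert $A$-module $X$ onto the representations of $D$ on $X$. It preserves intertwiners, and hence multiples.
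\end{Prop}

\begin{proof}
By the universal properties of the two crossed products, it suffices to show that, given (R1), the pair $(\rho^c,\Pi)$ with $\Pi=\wh{\rho}\ltimes\pi$ is covariant for $\wh{\alpha}^{\op}$ if and only if (R2) and (R3) hold. After a flip, \eqref{univ} turns covariance into
\[
(\Pi\otimes\id)\chi\,\wh{\alpha}^{\op}(x)=v(\Pi(x)\otimes 1)v^*,\qquad x\in\GG\ltimes A.
\]
Both sides are nondegenerate homomorphisms in $x$, so they agree if and only if they agree on the multipliers $j_A(a)$ and $j_\GG(h)$. By \eqref{dual}, this means that for all $a$ and $h$,
\[
\pi(a)\otimes 1=v(\pi(a)\otimes 1)v^*,\qquad (\wh{\rho}\otimes\hat{\lambda})\wh{\Delta}^u(h)=v(\wh{\rho}(h)\otimes 1)v^*.
\]
The first identity is equivalent to (R3), by density of the slices of $\VV$. The second need only be tested on the slices $h=(\omega\otimes\id)(\WW)$, so by \eqref{univ} it is equivalent to $\ww_{13}u_{12}=v_{23}u_{12}v_{23}^*$, which is (R2).
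\end{proof}

\section{The Covariant Stone--von Neumann Theorem and Its Converse}\label{sec:main}

\begin{Def}[{\cite[Definition~4.1]{HHKT}}]
The \emph{Schr\"odinger representation} of $(\GG,A,\alpha)$ is $(E,\lambda^c\otimes 1,\hat{\lambda}\otimes 1,\alpha)$, where $E=L^2(\GG)\otimes A$.
\end{Def}

As noted in \cite[Proposition~4.2]{HHKT}, it is a Heisenberg representation. Indeed, (R1) and (R2) reduce to
\[
(\id\otimes\alpha)\alpha(a)=(\Delta\otimes\id)\alpha(a)=\ww_{12}^*\alpha(a)_{23}\ww_{12},\qquad
\ww_{13}\ww_{12}=(\id\otimes\wh{\Delta})(\ww)=\vv_{23}\ww_{12}\vv_{23}^*,
\]
and (R3) holds because $C_0(\GG^c)$ commutes with $C_0(\GG)$. Let $\Phi\colon D\to\mc{L}(E)$ be the corresponding representation of $D$. Since $E\neq 0$, we have $D\neq 0$. When $\GG$ is regular, $\Phi$ maps $D$ onto $\bk(L^2(\GG))\otimes A$, and $\alpha$ is called \emph{maximal} if $\Phi$ is also injective \cite[Definition~2.13]{Vaes}.

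The next theorem therefore contains \cite[Theorem~4.3]{HHKT}, which is deduced there from the classification of correspondences in \cite{HHQ}. We instead use von Neumann's method of compressing by a minimal projection \cite{vN}, adapted to Hilbert modules as in \cite{BG}.

\begin{Thm}\label{svn}
Suppose that $A$ is elementary and that $\Phi$ is an isomorphism of $D$ onto $\bk(L^2(\GG))\otimes A$. Then every Heisenberg representation is a multiple of the Schr\"odinger representation.
\end{Thm}

\begin{proof}
Identify $D$ with $\bk(L^2(\GG))\otimes A$. By Proposition~\ref{dictionary}, it suffices to consider a representation of $D$ on a Hilbert $A$-module $X$, which we write as a left action. Choose a minimal projection $p\in A$ and a unit vector $\zeta\in L^2(\GG)$, and let $r$ be the projection onto $\bc\zeta$. Put $q=r\otimes p\in D$ and $e=\zeta\otimes p\in E$, so that $qDq=\bc q$ and $qEp=\bc e$.

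On $qXp$ the inner product takes values in $pAp=\bc p$, so $qXp$ is a Hilbert space. Let $(x_s)_{s\in S}$ be an orthonormal basis of it. If $a,a'\in A$ and $d,d'\in D$, with $qd^*d'q=cq$, then
\[
\la dx_sa,\,d'x_{s'}a'\ra=\delta_{ss'}\,c\,a^*pa'=\delta_{ss'}\la dea,\,d'ea'\ra .
\]
Simplicity gives $D=[DqD]$ and $A=[ApA]$, whence $X=[D(qXp)A]$ and $E=[DeA]$. Sending $dea$ in the $s$-th summand to $dx_sa$ thus defines a unitary intertwiner $\bigoplus_S E\to X$.
\end{proof}

\begin{Def}[{\cite[Definition~4.5]{HHKT}}]
The system $(\GG,A,\alpha)$ is \emph{Stone--von Neumann unique} if it satisfies the conclusion of Theorem~\ref{svn}.
\end{Def}

We come to the main result. Its last assertion is \cite[Theorem~4.6]{HHKT} without the faithful state.

\begin{Thm}\label{converse}
Let $\GG$ be any locally compact quantum group and $A$ any nonzero \cs-algebra, and let $(\GG,A,\alpha)$ be Stone--von Neumann unique. Then any two representations of $D=\wh{\GG}^{\op}\ltimes(\GG\ltimes A)$ on nonzero Hilbert spaces admit a nonzero intertwiner. In particular, the spectrum of $D$ is a single point.
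\end{Thm}

\begin{proof}
Let $\theta_1,\theta_2$ be representations of $D$ on nonzero Hilbert spaces $H_1,H_2$. By Proposition~\ref{dictionary} and the hypothesis, $\theta_1\otimes 1$ and $\theta_2\otimes 1$ are nonzero multiples of $\Phi$. Projecting $H_1\otimes A$ onto one copy of $E$, and then including that copy in $H_2\otimes A$, gives a nonzero intertwiner $T\colon H_1\otimes A\to H_2\otimes A$.

Since elementary tensors span dense subspaces, there are $a,b\in A$ and $\omega\in A^*$ for which the bounded sesquilinear form on the right-hand side of
\[
\la\eta,t\xi\ra=\omega\bigl(\la\eta\otimes b,\,T(\xi\otimes a)\ra\bigr),\qquad \xi\in H_1,\ \eta\in H_2,
\]
is nonzero. The formula then defines a nonzero bounded operator $t\colon H_1\to H_2$. For $d\in D$,
\[
\la\eta,t\theta_1(d)\xi\ra=\omega\bigl(\la\eta\otimes b,\,(\theta_2(d)\otimes 1)T(\xi\otimes a)\ra\bigr)=\la\theta_2(d)^*\eta,t\xi\ra ,
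\]
so $t$ intertwines $\theta_1$ and $\theta_2$. If both are irreducible, Schur's lemma shows that $t/\|t\|$ is unitary. As $D\neq 0$, its spectrum has exactly one point.
\end{proof}

The rest of the article draws consequences from the first assertion of Theorem~\ref{converse}. We use Sakai's theorem that a \cs-algebra, separable or not, is of type I if and only if each of its irreducible images contains a nonzero compact operator \cite{Sakai}. The following lemma is a routine consequence of that theorem.

\begin{Lem}\label{criterion}
A nonzero \cs-algebra $B$ is elementary if and only if any two of its representations on nonzero Hilbert spaces admit a nonzero intertwiner.
\end{Lem}

\begin{proof}
Every representation of $\bk(H)$ on a Hilbert space is a multiple of the identity representation, which proves necessity. Conversely, fix an irreducible representation $\theta$ of $B$ on a Hilbert space $H$. A nonzero intertwiner out of $\theta$ is a scalar multiple of an isometry. Hence every nonzero Hilbert space representation of $B$ contains $\theta$ and, by Zorn's lemma, is a multiple of $\theta$. It follows that $B$ is simple and of type I. By Sakai's theorem $\theta(B)$ contains a nonzero compact operator, and so contains $\bk(H)$ by \cite[Corollary~4.1.10]{Dixmier}. Simplicity now gives $B\cong\theta(B)=\bk(H)$.
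\end{proof}

\begin{corollary}\label{characterization}
For every left dynamical system $(\GG,A,\alpha)$ with $A\neq 0$, the following are equivalent:
\begin{enumerate}
\item $(\GG,A,\alpha)$ is Stone--von Neumann unique,
\item $D=\wh{\GG}^{\op}\ltimes(\GG\ltimes A)$ is elementary,
\item $A$ is elementary and $\Phi$ is an isomorphism of $D$ onto $\bk(L^2(\GG))\otimes A$.
\end{enumerate}
In particular, if $\GG$ is regular, the system is Stone--von Neumann unique if and only if $A$ is elementary and $\alpha$ is maximal.
\end{corollary}

\begin{proof}
Theorem~\ref{converse} and Lemma~\ref{criterion} show that (1) implies (2), and Theorem~\ref{svn} shows that (3) implies (1).

Assume (2). A representation $\sigma$ of $A$ on a Hilbert space $K_\sigma$ gives a representation $\Phi_\sigma=(\id\otimes\sigma)\Phi$ of $D$ on $L^2(\GG)\otimes K_\sigma$. We claim that every intertwiner $T$ from $\Phi_\sigma$ to $\Phi_\tau$ has the form $1\otimes t$, where $t$ intertwines $\sigma$ and $\tau$.

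First, $T(x\otimes 1)=(x\otimes 1)T$ for all $x\in C_0(\GG^c)\cup C_0(\wh{\GG})$. The commutant of this set is $C_0(\GG)''\cap C_0(\wh{\GG})'$, which equals $\bc 1$: the von Neumann algebras of a quantum group and its dual intersect in the scalars \cite[Section~1]{KVvn}, and we apply this to $\GG^{\op}$, whose dual is $\wh{\GG}^c$. Thus $T=1\otimes t$. Next, $T(\id\otimes\sigma)(z)=(\id\otimes\tau)(z)T$ holds for $z\in\alpha(A)$ and for $z\in C_0(\GG)\otimes 1$. By the Podle\'s condition it holds for all $z\in C_0(\GG)\otimes A$, and the claim follows.

Since $D$ is elementary, a nonzero $T$ exists whenever $K_\sigma$ and $K_\tau$ are nonzero. The claim and Lemma~\ref{criterion} therefore show that $A$ is elementary, say $A=\bk(K)$. Take $\sigma=\tau$ to be the identity representation, so that $\id\otimes\sigma$ identifies $\mc{L}(E)$ with $\bb(L^2(\GG)\otimes K)$ and $\Phi$ with $\Phi_\sigma$. By the claim, $\Phi_\sigma$ is irreducible. An irreducible representation of an elementary \cs-algebra is an isomorphism onto the compact operators, here $\bk(L^2(\GG)\otimes K)=\bk(L^2(\GG))\otimes A$. This proves (3).
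\end{proof}

\begin{remark}
Corollary~\ref{characterization} strengthens Corollaries 4.7 and 4.8 of \cite{HHKT}. There, $A$ is shown to be elementary when it is separable and the action is trivial, and $\alpha$ is shown to be maximal when $\GG$ is regular and $A$ admits a faithful state. Separability enters because a one-point spectrum need not force a \cs-algebra to be elementary. This is Naimark's problem, to which Akemann and Weaver gave a counterexample under the diamond principle \cite{AW}; counterexamples in ZFC appear in the recent preprints \cite{OpenAI,Tanaka}. Because Theorem~\ref{converse} also covers reducible representations, no such algebra can occur as $A$ or as $D$ in a Stone--von Neumann unique system.
\end{remark}

\begin{thebibliography}{HHKT23}

\bibitem[AW04]{AW} C. Akemann and N. Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 7522--7525.

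\bibitem[BG02]{BG} D. Baki\'c and B. Gulja\v{s}, \emph{Hilbert \cs-modules over \cs-algebras of compact operators}, Acta Sci. Math. (Szeged) \textbf{68} (2002), 249--269.

\bibitem[Dix77]{Dixmier} J. Dixmier, \emph{\cs-algebras}, North-Holland, Amsterdam, 1977.

\bibitem[HHKT23]{HHKT} L. Hall, L. Huang, J. Krajczok, and M. Tobolski, \emph{The covariant Stone--von Neumann theorem for locally compact quantum groups}, arXiv:2312.15264.

\bibitem[HHQ23]{HHQ} L. Hall, L. Huang, and J. Quigg, \emph{The modular Stone--von Neumann theorem}, J. Operator Theory \textbf{89} (2023), 571--586.

\bibitem[HI20]{HI} L. Huang and L. Ismert, \emph{The covariant Stone--von Neumann theorem for actions of abelian groups on \cs-algebras of compact operators}, Comm. Math. Phys. \textbf{378} (2020), 117--147.

\bibitem[Kus01]{Kus} J. Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. \textbf{12} (2001), 289--338.

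\bibitem[KV00]{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem[KV03]{KVvn} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[Lan95]{Lance} E. C. Lance, \emph{Hilbert \cs-modules}, London Math. Soc. Lecture Note Ser. 210, Cambridge Univ. Press, 1995.

\bibitem[Mac49]{Mackey} G. W. Mackey, \emph{A theorem of Stone and von Neumann}, Duke Math. J. \textbf{16} (1949), 313--326.

\bibitem[MRW12]{MRW} R. Meyer, S. Roy, and S. L. Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.

\bibitem[vN31]{vN} J. von Neumann, \emph{Die Eindeutigkeit der Schr\"odingerschen Operatoren}, Math. Ann. \textbf{104} (1931), 570--578.

\bibitem[Ope26]{OpenAI} OpenAI, \emph{A counterexample to Naimark's problem in ZFC}, preprint (2026), github.com/openai/math.

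\bibitem[Rie72]{Rieffel} M. A. Rieffel, \emph{On the uniqueness of the Heisenberg commutation relations}, Duke Math. J. \textbf{39} (1972), 745--752.

\bibitem[Sak67]{Sakai} S. Sakai, \emph{On type I \cs-algebras}, Proc. Amer. Math. Soc. \textbf{18} (1967), 861--863.

\bibitem[Tan26]{Tanaka} R. Tanaka, \emph{A separably representable counterexample to Naimark's problem in ZFC}, arXiv:2609.26930.

\bibitem[Vae05]{Vaes} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\end{thebibliography}

\end{document}
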